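\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dir}{\mathrm{dir}}
\DeclareMathOperator{\osc}{osc}

\title{The Bayesian Bootstrap in General Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilateral flows are equilibrium outcomes, so every flow depends on every location. Dyadic methods of inference treat flows with no location in common as independent. I show that the resulting error is of first order: the Bayesian bootstrap and dyadic-robust standard errors can have limiting coverage arbitrarily close to zero in standard trade and spatial models, even for a correctly specified gravity regression. I derive the limit distribution of estimators computed from any regular equilibrium of $n$ densely interacting units, and I give a bootstrap that recovers it. In gravity models this bootstrap needs only the observed data and the model's elasticities. Finally, a single equilibrium need not reveal how strong the feedback is. Taking the worst case over elasticities restores validity, and in economies with finitely many types no valid interval is asymptotically shorter.
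\end{abstract}

\section{Introduction}

Quantitative trade and spatial models are fitted to bilateral flows, and the estimates drive counterfactuals that are used to judge policies. Any statement about their precision rests on a view of how the flows depend on each other. Sanders (2025) allows flows with a location in common to covary. He proposes a Bayesian bootstrap that gives each location an exponential weight and each flow the product of two weights. His method shares a premise with most of the dyadic literature: flows with no location in common are independent, possibly after conditioning on a common shock.

The models themselves deny this premise. Wages and prices clear all markets at once, so trade between France and Germany depends on productivity in Japan. With $n$ locations the effect on one flow is of order $1/n$. But it reaches all $n(n-1)$ flows, so in total it is as large as the effect of Japan on its own $2(n-1)$ flows. Sanders represents such forces by the common shock. That is appropriate when the sample is a negligible part of a larger economy. When the sample is the economy, the equilibrium is a function of the very characteristics whose sampling variation is being measured.

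This paper gives a theory of inference for that case. It has three parts.

First, I find the sampling distribution. The data and the estimator solve a nonlinear system with a block of equations for each unit. The estimator is asymptotically normal, and the influence of a unit includes its effect on the equilibrium (Theorem \ref{thm:clt}). Existing dyadic methods estimate the variance of the direct effect alone (Theorem \ref{thm:fail}). In my running example, a spatial model with two regions, a nominal 95\% interval has limiting coverage of 62\%. Other parameter values push coverage to zero, and they do so in the Armington model as well.

Second, I propose the \emph{equilibrium Bayesian bootstrap}. It treats the weights as the masses of the locations and clears markets again before recomputing the estimator. I prove that it is asymptotically valid (Theorem \ref{thm:valid}). For gravity models that satisfy the spectral uniqueness condition of Allen, Arkolakis and Li (2024), I verify the assumptions from primitives, and each draw is one exercise in exact hat algebra.

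Third, I show that knowledge of the model cannot be dispensed with. Economies with different elasticities can generate asymptotically indistinguishable data while having very different sampling variances (Theorem \ref{thm:lower}). Hence every procedure that has the usual length under the dyadic premise fails in some equilibrium model. A researcher who can only bound the elasticities may take the union of the equilibrium bootstrap intervals. This union is valid, and in economies with finitely many types its length attains the lower bound.

The frequentist guarantees are asymptotic. They require a positive limiting variance and an economy in which no foreign partner has a large share. I do not obtain finite-sample frequentist coverage.

The paper relates to two literatures. The first concerns inference with arrays. Product weights extend the bootstrap of Rubin (1981) and appear in Owen and Eckles (2012). Fafchamps and Gubert (2007), Aronow, Samii and Assenova (2015), Graham (2020) and Davezies, D'Haultf{\oe}uille and Guyonvarch (2021) develop analytic and resampling methods. Later work treats degeneracy (Menzel, 2021a; Hounyo, Lin, Song and Wang, 2026; LeMinh, 2026) and spatial dependence between units (Hounyo, Lin and Song, 2026), but not equilibrium feedback. Egger, Ji and Wang (2026), in a study of heavy tails, point out that equilibrium prices link flows with no country in common.

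The second literature concerns sampling variation in equilibria. Munro, Kuang and Wager (2021) study a market with finitely many prices and find that confidence intervals require price elasticities. Menzel (2016, 2021b) gives limit theory for large games and network formation, and Liao and Kroer (2024) bootstrap Fisher market equilibria. Among models with an unknown for each unit, Parise and Ozdaglar (2023) prove convergence to a large-population limit, and Gonz\'alez-Sanz and Hundrieser (2023) prove central limit theorems for the Sinkhorn equations. The closest result is that of Li and Lunde (2026). For means in a linear spatial autoregression on a sparse graph, they obtain a variance that involves the total influence of a node. I treat general nonlinear systems with dyadic data, and I add a feasible bootstrap and a matching lower bound. The expansion follows the logic of Newey (1994), and the lower bound is a relative of the reflection problem of Manski (1993).

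Section \ref{sec:setting} describes the setting and the method. Section \ref{sec:asym} contains the asymptotic theory and Section \ref{sec:limits} the lower bound. Section \ref{sec:ext} covers extensions, and Section \ref{sec:concl} concludes. Proofs are in the appendix.

\section{Setting and Proposed Method}\label{sec:setting}

\subsection{Setting and Goal}

\subsubsection{Data Environment}

Independence is imposed on the primitives and not on the outcomes.

\begin{assumption}[Primitives]\label{as:prim}
The types $C_1,\dots,C_n$ are i.i.d.\ with law $P$ on a Borel set $\mathcal C$ in a Euclidean space. The pair shocks $D_{ij}$, $i\ne j$, are i.i.d.\ and independent of the types.
\end{assumption}

Write $Z_{ij}=(C_i,C_j,D_{ij},D_{ji})$. Unit $i$ has endogenous variables $y_i\in\R^d$, such as its log wage and log price index. There is also a finite-dimensional vector $\eta$ of aggregates. They solve
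\begin{equation}\label{eq:sys}
\sum_{j\ne i}e(Z_{ij},y_i,y_j,\eta)=0\quad(i=1,\dots,n),\qquad
\sum_{i\ne j}\psi(Z_{ij},y_i,y_j,\eta)=0,
\end{equation}
where $e$ has the dimension of $y_i$ and $\psi$ that of $\eta$. The observed bilateral data $X_{ij}$ are functions of $Z_{ij}$ and the equilibrium variables.

\subsubsection{Estimator and Estimand}

I include the estimated parameters in $\eta$ and the estimating equations in $\psi$. The realized solution of \eqref{eq:sys} is $\hat x=(\hat y_1,\dots,\hat y_n,\hat\eta)$. The estimator is one coordinate of it, $\hat\theta=\iota'\hat\eta$.

The estimand is $\theta=\iota'\eta^\circ$, where $(y^\circ(\cdot),\eta^\circ)$ is an equilibrium of the \emph{large economy}:
\begin{equation}\label{eq:lim}
\E[e_{12}\mid C_1=c]=0\ \text{ for all } c,\qquad \E[\psi_{12}]=0 .
\end{equation}
Here $e_{ij}=e(Z_{ij},y^\circ(C_i),y^\circ(C_j),\eta^\circ)$, and likewise for $\psi_{ij}$ and for derivatives. The estimating equations may be misspecified, in which case $\theta$ is a pseudo-true value.

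Sanders (2025) considers counterfactuals $g(\{X_{ij}\},\theta)$ that depend on the realized data. If $g$ is strictly monotone in $\theta$, the image of an interval for $\theta$ covers the counterfactual exactly when the interval covers $\theta$. The coverage results below then apply to the counterfactual unchanged.

\subsubsection{Special Case: Gravity Models}

A \emph{gravity model} has $H$ log size terms $z_i\in\R^H$ and $H$ market access terms $m_i\in\R^H_{++}$ for each location, with
\begin{equation}\label{eq:grav}
m_{ih}=K^h_i e^{z_{ih}}+\frac1{n-1}\sum_{j\ne i}K^h_{ij}e^{z_{jh}},\qquad
z_i=b_i+A\log m_i+\bar b,\qquad \sum_i z_i=0 .
\end{equation}
The fundamentals $b_i$ and the home terms $K_i^h\ge0$ are functions of $C_i$. The bilateral terms $K^h_{ij}\ge0$ are functions of $Z_{ij}$. The constant $\bar b$ is determined by the normalization, and the matrix $A$ collects the elasticities. This is a version of the systems in Allen, Arkolakis and Takahashi (2020) and Allen, Arkolakis and Li (2024). It has the form \eqref{eq:sys} with $y_i=(z_i,\log m_i)$.

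For instance, in the Armington model with trade elasticity $\varepsilon$, the flow from $i$ to $j$ is proportional to $K_{ij}e^{z_{i1}+z_{j2}}$. The terms $m_{i1}$ and $m_{i2}$ are inward and outward market access. Market clearing makes the wage proportional to $m_{i2}^{1/(1+\varepsilon)}$, so
\[
A=\begin{pmatrix}0&-\varepsilon/(1+\varepsilon)\\-1&1/(1+\varepsilon)\end{pmatrix}.
\]
Let $|A|$ be the matrix of absolute values and $\rho$ the spectral radius. The columns of this $|A|$ sum to one, so $\rho(|A|)=1$ for every $\varepsilon$.

With symmetric trade costs one equation suffices, flows are proportional to $K_{ij}e^{z_i+z_j}$, and $A$ is a scalar $\kappa$. The Armington model has $\kappa=-\varepsilon/(1+\varepsilon)$. The spatial model of Allen and Arkolakis (2014) without spillovers has $\kappa=1$. When $A=0$ the flows satisfy the dyadic premise, up to a common factor.

\begin{example*}[Two regions]
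Location $i$ lies in region $r_i=\pm1$, each with probability one half. It has an independent fundamental $B_i=e^{b_i}$, bounded away from zero and infinity, with mean one and variance $s^2>0$. Let $H=1$, $|\kappa|\le1$, $K_i=0$ and $K_{ij}=1+\lambda r_ir_j$, where $0<\lambda<1$. The researcher regresses flows on a constant, $r_i+r_j$ and $r_ir_j$ by Poisson pseudo-maximum likelihood (PPML). The estimand $\theta$ is the coefficient on $r_i+r_j$.

The regression is saturated, so it is correctly specified. By symmetry $\theta=0$. Zero is also the value, at every $n$, of the estimand that Sanders defines from the marginal law of $X_{12}$. $\triangle$
\end{example*}

\subsection{The Equilibrium Bayesian Bootstrap}

Draw $V_1,\dots,V_n$ i.i.d.\ from $\mathrm{Exp}(1)$ and solve
\begin{equation}\label{eq:boot}
\sum_{j\ne i}V_j\big[e(Z_{ij},y_i,y_j,\eta)+\tau(y_i-\hat y_i)\big]=0\quad(i=1,\dots,n),\qquad
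\sum_{i\ne j}V_iV_j\,\psi(Z_{ij},y_i,y_j,\eta)=0 .
\end{equation}
Take the solution closest to $\hat x$ and call its target coordinate $\theta^*_\tau$. If there is no solution, assign any value. The $d\times d$ matrix $\tau$ represents the error in the elasticities that the researcher uses. It is zero when they are known.

In a gravity model, solving with a working matrix $\tilde A$ corresponds to the $\tau$ that adds $-(\tilde A-A)(\log m_i-\log\hat m_i)$ to the equation for $z_i$. Subtracting the sample equations from \eqref{eq:boot} removes all latent variables, as in Dekle, Eaton and Kortum (2008). Let $\pi^h_{ij}$ be the observed share of location $j$ in the sum that defines $m_{ih}$, and put $\bar V_{-i}=\sum_{j\ne i}V_j/(n-1)$.

\begin{algo}[Equilibrium Bayesian bootstrap for gravity models]\label{alg}
For each draw:
\begin{enumerate}
\item Sample $V_1,\dots,V_n$ i.i.d.\ from $\mathrm{Exp}(1)$.
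\item Find log changes $\Delta_i\in\R^H$ that sum to zero and satisfy
\[
\Delta_i=\tilde A\log\mu_i+\text{const},\qquad
\mu_{ih}=\pi^h_{ii}e^{\Delta_{ih}}+\sum_{j\ne i}\pi^h_{ij}\frac{V_j}{\bar V_{-i}}e^{\Delta_{jh}} .
\]
\item Update $X_{ij}$ for the changes $\Delta$ in $z$ and $\log\mu$ in $\log m$. For example, multiply the flow from $i$ to $j$ by $e^{\Delta_{i1}+\Delta_{j2}}$.
\item Recompute the estimator on the updated data with weights $V_iV_j$.
\end{enumerate}
Report the $\alpha/2$ and $1-\alpha/2$ quantiles of the draws.
\end{algo}

Sanders's procedure omits steps 2 and 3. Step 3 needs no elasticities when the data consist of flows, shares and exogenous covariates. If they include prices or wages, their relation to $(z,m)$ must be known. Throughout, I take $\theta$ and its weighted estimators to be unaffected by the numeraire, that is, by adding a constant vector to all the $z_i$.

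His Bayesian reading also carries over when $A$ is known. In his model there are no pair shocks, and the limiting posterior for $P$ puts Dirichlet weights on the realized types. Substituting this $P$ into \eqref{eq:lim}, with his convention that no unit is paired with itself, gives \eqref{eq:boot} with $\tau=0$. Algorithm \ref{alg} shows that the result depends on the types only through the data, which is what his argument requires.

\section{Theory: Asymptotic Results}\label{sec:asym}

\subsection{The Sampling Distribution}

Let $x^\circ=(y^\circ(C_1),\dots,y^\circ(C_n),\eta^\circ)$, and let $\|x\|$ be the largest Euclidean norm among the $n+1$ blocks of $x$. Write $\partial_1,\partial_2,\partial_\eta$ for derivatives in the last three arguments of $e$ and $\psi$.

\begin{assumption}[Smoothness]\label{as:smooth}
A measurable solution of \eqref{eq:lim} exists. On the unit ball around $(y^\circ(C_1),y^\circ(C_2),\eta^\circ)$, the functions $e$ and $\psi$ are twice continuously differentiable. There they and their first two derivatives are bounded by $M(Z_{12})$, where $\sup_{c,c'}\E[M^q\mid C_1=c,C_2=c']<\infty$ for every $q$.
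\end{assumption}

No continuity in the types is needed, and zero flows and lognormal pair shocks are allowed.

Put $a_\tau(c)=\E[\partial_1e_{12}\mid C_1=c]+\tau$. The linearization of the large economy acts on a function $\delta(\cdot)$ and a vector $\delta_0$ by
\begin{align*}
(J_\tau\delta)(c)&=a_\tau(c)\delta(c)+\E[\partial_2e_{12}\,\delta(C_2)+\partial_\eta e_{12}\,\delta_0\mid C_1=c],\\
(J_\tau\delta)_0&=\E[\partial_1\psi_{12}\,\delta(C_1)+\partial_2\psi_{12}\,\delta(C_2)+\partial_\eta\psi_{12}\,\delta_0].
\end{align*}

\begin{assumption}[Regular equilibrium]\label{as:reg}
There is a compact set $\mathcal T$ of matrices, containing zero, such that $a_\tau(c)^{-1}$ exists and is bounded on $\mathcal T\times\mathcal C$. For each $\tau\in\mathcal T$, the only bounded solution of $J_\tau\delta=0$ is zero.
\end{assumption}

\begin{assumption}[Selection]\label{as:sel}
$\|\hat x-x^\circ\|\le n^{-1/4}$ with probability tending to one.
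\end{assumption}

The proofs show that a solution this close to $x^\circ$ exists with probability tending to one. So Assumption \ref{as:sel} holds automatically when \eqref{eq:sys} has at most one solution.

To describe the influence of a unit, perturb the mass of type $c$ in proportion to a bounded function $w(c)$ with mean zero. The first-order response $\delta^w$ of the large economy solves
\begin{equation}\label{eq:resp}
J_\tau\delta^w=-\Big(\E[e_{12}w(C_2)\mid C_1=\cdot\,],\ \E[\psi_{12}\{w(C_1)+w(C_2)\}]\Big).
\end{equation}
The appendix constructs a bounded function $\phi_\tau$ with mean zero such that $\iota'\delta^w_0=\E[\phi_\tau(C_1)w(C_1)]$ for every such $w$. Let $\sigma^2(\tau)=\E[\phi_\tau(C_1)^2]$, and write $\phi=\phi_0$ and $\sigma=\sigma(0)$.

\begin{thm}[Equilibrium central limit theorem]\label{thm:clt}
Under Assumptions \ref{as:prim}--\ref{as:sel}, for every $\beta<1$,
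\[
\hat\theta-\theta=\frac1n\sum_{i=1}^n\phi(C_i)+O_p(n^{-\beta}).
\]
In particular, $\sqrt n(\hat\theta-\theta)$ converges in distribution to $N(0,\sigma^2)$.
\end{thm}

The main difficulty is that the sample Jacobian has growing dimension, and its entries contain pair shocks that do not vanish. It is not close in the relevant norm to its conditional mean. The proof inverts it by using the fact that the shocks average out in its square.

\subsection{Comparison with Existing Methods}

Suppose that the estimator does not feed back into the economy. That is, a subvector $\vartheta$ of $\eta$ contains $\theta$ and enters only its own estimating equations, $\sum_{i\ne j}\xi(X_{ij},\vartheta)=0$. Let $G=\E[\partial_\vartheta\xi_{12}]$, which is invertible by Assumption \ref{as:reg}. With $\iota$ restricted to $\vartheta$, the direct influence of a unit is
\[
\phi^{\dir}(c)=-\iota'G^{-1}\E[\xi_{12}+\xi_{21}\mid C_1=c],\qquad \sigma_{\dir}^2=\E[\phi^{\dir}(C_1)^2].
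\]

Sanders's draw is the root of $\sum_{i\ne j}V_iV_j\xi(X_{ij},\vartheta)=0$ closest to $\hat\vartheta$, with $X_{ij}$ held fixed. The dyadic-robust variance estimator is the sandwich that sums products of scores over all pairs of flows with a unit in common. Write $t_\alpha=\Phi^{-1}(1-\alpha/2)$.

\begin{thm}[Failure of dyadic methods]\label{thm:fail}
Under Assumptions \ref{as:prim}--\ref{as:sel}, the conditional law of Sanders's draw, centered at $\hat\theta$ and scaled by $\sqrt n$, converges weakly in probability to $N(0,\sigma_{\dir}^2)$. The dyadic-robust variance estimator, multiplied by $n$, converges in probability to $\sigma^2_{\dir}$. If $\sigma>0$, both nominal $1-\alpha$ intervals have limiting coverage
\[
2\Phi(t_\alpha\sigma_{\dir}/\sigma)-1 .
\]
\end{thm}

\subsection{Asymptotic Validity of the Equilibrium Bootstrap}

Let $q_u(\tau)$ be the $u$-quantile of $\theta^*_\tau$ given the data, and let $I(\tau)=[q_{\alpha/2}(\tau),q_{1-\alpha/2}(\tau)]$. Let $I(\mathcal T)$ be the smallest interval containing $I(\tau)$ for all $\tau\in\mathcal T$.

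\begin{thm}[Bootstrap validity]\label{thm:valid}
Under Assumptions \ref{as:prim}--\ref{as:sel}, for each $u\in(0,1)$,
\[
\sup_{\tau\in\mathcal T}\Big|\sqrt n\{q_u(\tau)-\hat\theta\}-\sigma(\tau)\Phi^{-1}(u)\Big|\overset{p}{\to}0 .
\]
If $\sigma>0$, it follows that:
\begin{enumerate}
\item[(i)] $I(\hat\tau)$ has limiting coverage $1-\alpha$ for any data-dependent $\hat\tau\in\mathcal T$ with $\hat\tau\overset{p}{\to}0$.
\item[(ii)] $I(\mathcal T)$ has limiting coverage at least $1-\alpha$, and $\sqrt n\,|I(\mathcal T)|\overset{p}{\to}2t_\alpha\max_{\mathcal T}\sigma(\tau)$.
\end{enumerate}
\end{thm}

Part (i) allows estimated elasticities, with no condition on their rate of convergence. Part (ii) requires only a set that contains the true ones.

\subsection{Special Case: Gravity Models}

\begin{prop}[Primitive conditions]\label{prop:grav}
Consider \eqref{eq:grav} under Assumption \ref{as:prim}, and suppose that:
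\begin{enumerate}
\item[(a)] the home terms are bounded, the conditional moments of $K^h_{12}$ given $(C_1,C_2)$ of each order are bounded, and its conditional mean is bounded away from zero;
\item[(b)] the large economy has a bounded solution $z^\circ$;
\item[(c)] the estimating function satisfies Assumption \ref{as:smooth}, $G$ is invertible, and the estimating equations have at most one root with probability tending to one.
\end{enumerate}
Let $\mathcal A$ be any compact set of matrices that contains $A$ and on which $\rho(|\cdot|)\le1$. Then Assumptions \ref{as:smooth}--\ref{as:sel} hold for the corresponding $\mathcal T$.

Suppose further that $H=1$, that $K_i=0$, and that $X_{ij}$ depends on the equilibrium only through $z_i$ and $z_j$. Then
\begin{equation}\label{eq:mult}
\phi=\phi^{\dir}+\sum_{k\ge1}(\kappa\Pi^*)^kS,
\end{equation}
where
\begin{align*}
S(c)&=-\iota'G^{-1}\E\big[\partial(\xi_{12}+\xi_{21})/\partial z_1\mid C_1=c\big],\\
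(\Pi^*f)(c)&=e^{z^\circ(c)}\,\E\big[K_{21}f(C_2)/m^\circ(C_2)\mid C_1=c\big].
\end{align*}
\end{prop}

Condition (b) places no restriction on the observed pattern of sizes, since any bounded $z^\circ$ with mean zero is an equilibrium for suitable fundamentals. One may take $\mathcal A=[-1,1]$ in the symmetric case. In the Armington model one may take the matrices for all $\varepsilon\in[0,\infty]$. Thus the uniqueness condition alone yields valid intervals of order $n^{-1/2}$ in these models.

In \eqref{eq:mult}, $S$ is the sensitivity of the estimand to the size of a location. The $k$-th term is the effect that reaches it after $k$ steps through the trade network. The correction vanishes when the score does not involve equilibrium variables. The ratios in Caliendo and Parro (2015) are built to cancel them. The regression in Waugh (2010), and PPML regressions of flows on covariates, retain them.

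\begin{example*}[Two regions]
Choose units so that large-economy flows are $(1+\lambda r_1r_2)B_1B_2$. The matrix $G$ is block diagonal, with entry $-2(1+\lambda)$ for $\theta$. Also $\E[(1+\lambda r_1r_2)(r_1+r_2)\mid r_1]=(1+\lambda)r_1$. Hence
\[
\phi^{\dir}=r(B-1),\qquad S=rB,\qquad \Pi^*S=\lambda S .
\]
By \eqref{eq:mult}, $\phi=r(B-1+\kappa\lambda)/(1-\kappa\lambda)$, and so
\begin{equation}\label{eq:ex}
\sigma_{\dir}=s,\qquad \sigma=\frac{\sqrt{s^2+\kappa^2\lambda^2}}{1-\kappa\lambda}.
\end{equation}
Take $\kappa=1$, $\lambda=1/2$ and $s=1$. Then $\sigma/\sigma_{\dir}=\sqrt5$, and the 95\% intervals of Theorem \ref{thm:fail} have limiting coverage 0.62. With $\kappa=1$, their coverage tends to zero as $\lambda\uparrow1$. For any $\kappa\ne0$, including every Armington model, it tends to zero as $s\downarrow0$. For $\kappa<0$ and large $s$ they are instead too wide. $\triangle$
\end{example*}

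\section{Theory: Limits of Inference from One Equilibrium}\label{sec:limits}

One might hope for a procedure that learns the strength of the feedback from the flows. Simple economies already rule this out.

Let there be finitely many types, with probabilities $p$ in the interior of the simplex. There are no pair shocks, and the bilateral and home terms are known functions of the types, with $K^h_{ij}>0$. The researcher observes the types and the $z_i$, and can therefore compute every flow and share.

Let $\zeta$ be the large-economy solution $z^\circ$ modulo constants. Given $A$, the pair $(p,\zeta)$ determines the fundamentals up to a constant. So I index economies by $(A,p,\zeta)$ and write $\mathbb P_{A,p,\zeta}$ for the law of the data.

The estimand is a twice continuously differentiable function $\theta=f(p,\zeta)$. It does not depend on $A$, because it is a feature of the large-economy data. Its sampling standard deviation $\sigma(A;p,\zeta)$ from Theorem \ref{thm:clt} does depend on $A$. This is also the quantity that Algorithm \ref{alg} estimates when it is run with working matrix $A$, whatever the true matrix is.

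\begin{thm}[Lower bound]\label{thm:lower}
Let $\rho(|A_0|)\le1$ and $\rho(|A_1|)\le1$. Let $\varpi$ be a continuous probability density for $(p,\zeta)$ with compact support.
\begin{enumerate}
\item[(i)] The total variation distance between $\int\mathbb P_{A_0,p,\zeta}\,d\varpi$ and $\int\mathbb P_{A_1,p,\zeta}\,d\varpi$ tends to zero.
\item[(ii)] Suppose that $\sigma(A_1;p,\zeta)\ge\sigma_*>0$ on the support of $\varpi$. Then every sequence of intervals $I_n$, randomized or not, satisfies
\[
\int\mathbb P_{A_1,p,\zeta}(\theta\in I_n)\,d\varpi\ \le\
\int\E_{A_0,p,\zeta}\Big[2\Phi\Big(\frac{\sqrt n\,|I_n|}{2\sigma_*}\Big)-1\Big]d\varpi+o(1).
\]
\item[(iii)] Let $\mathcal A$ be compact with $\rho(|\cdot|)\le1$ on it. Suppose that $I_n$ has limiting coverage at least $1-\alpha$ for every $A\in\mathcal A$ and every $(p,\zeta)$ in an open set $U$. Suppose that under $A_0$, $\sqrt n|I_n|$ converges in probability to a continuous function $L(p,\zeta)$. Then, throughout $U$,
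\[
L(p,\zeta)\ge2t_\alpha\max_{A\in\mathcal A}\sigma(A;p,\zeta).
\]
\end{enumerate}
\end{thm}

By Theorem \ref{thm:valid}(ii), the union of the equilibrium bootstrap intervals attains the bound in (iii). The worst-case length must be paid even when the true economy has no feedback at all.

\begin{example*}[Two regions]
Let $B_i$ take two values, so that there are four types. Consider any procedure whose length near this economy is asymptotically $2t_\alpha\sigma_{\dir}/\sqrt n$ when $\kappa=0$. Apply part (ii) with $A_0=0$, $A_1=1$ and a concentrated $\varpi$. In the spatial model, the limiting average coverage of the procedure is at most
\[
2\Phi\big(t_\alpha s(1-\lambda)/\sqrt{s^2+\lambda^2}\big)-1,
\]
up to an error that vanishes with the diameter of the support. So the failure in Theorem \ref{thm:fail} is shared by every method with the usual length. $\triangle$
\end{example*}

\section{Extensions}\label{sec:ext}

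\subsection{Fixed Effects and Large-Economy Counterfactuals}

Exporter and importer fixed effects are unit-level unknowns, and their first-order conditions have the form \eqref{eq:sys}. They can be appended to $y_i$. So can the variables of a counterfactual equilibrium, with a summary such as average welfare appended to $\eta$. Theorems \ref{thm:clt} and \ref{thm:valid} then apply whenever the enlarged system satisfies the assumptions. As before, the coverage statements need $\sigma>0$. This can fail for a correctly specified regression with fixed effects, and I make no claim about coverage in that case.

\subsection{Multiple Equilibria and Tipping Points}

With known elasticities, Assumptions \ref{as:reg} and \ref{as:sel} can be relaxed by inverting a test. Introduce a scalar wedge $\chi$ that is zero in the data, such as a subsidy to a group of locations. For a hypothesized value $\theta_0$, make $\chi$ an unknown and add the equation $\iota'\eta=\theta_0$. If $\theta_0$ arises in some large-economy equilibrium, then $\chi=0$ solves the enlarged large-economy system.

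Suppose that the enlarged system is smooth and regular, has at most one solution, and gives $\chi$ a positive variance. By Theorem \ref{thm:valid}, the bootstrap interval for $\chi$ contains zero with limiting probability $1-\alpha$. This holds whichever equilibrium was observed. The enlarged system can be regular when $J_0$ is not. Its linearization is injective if the kernel of $J_0$ is a line along which $\theta$ varies and the effect of the wedge lies outside the range of $J_0$.

\section{Conclusion}\label{sec:concl}

When the sampled locations form the economy, a location affects an estimator through its own flows and through the equilibrium. The two channels are of the same order, and dyadic methods measure only the first. Clearing markets within each bootstrap draw captures both. Doing so takes information about elasticities that one cross-section need not supply. When only bounds are available, the union of the bootstrap intervals is valid, and in economies with finitely many types it is asymptotically as short as possible.

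\appendix
\section{Proofs}

\subsection{Preliminaries}

Write $Y\prec a_n$, or $Y=O_\prec(a_n)$, if for all $\epsilon,q>0$ we have $\Pr(\sup|Y|>n^\epsilon a_n)\le n^{-q}$ for large $n$. The supremum runs over any unit indices and over $\tau\in\mathcal T$. An event is \emph{overwhelming} if its probability is at least $1-n^{-q}$ for every $q$ and large $n$.

Until stated otherwise, the weights $V_i$ are either all one or i.i.d.\ $\mathrm{Exp}(1)$ and independent of the primitives. In both cases $V_i\prec1$ and $M(Z_{ij})\prec1$.

\begin{lem}[Averaging]\label{lem:avg}
\begin{enumerate}
\item[(i)] Let $d_1,\dots,d_n$ be martingale differences whose $L^q$ norms are at most $c_qa_n$ for every $q\ge2$. Then $\sum_ld_l$ has $L^q$ norm $O(\sqrt n\,a_n)$, and $\sum_ld_l\prec\sqrt n\,a_n$.
\item[(ii)] Let $f_{ij}=f(Z_{ij},V_i,V_j)$ have mean zero and moments of all orders. Then
\[
\frac1{n(n-1)}\sum_{i\ne j}f_{ij}=\frac1n\sum_i\E[f_{ij}+f_{ji}\mid C_i,V_i]+O_\prec(n^{-1}),
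\]
where $j$ on the right is any index other than $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the inequalities of Burkholder, Minkowski and Markov.

For (ii), let $g_{ij}$ be $f_{ij}+f_{ji}$ minus its conditional means given $(C_i,V_i)$ and given $(C_j,V_j)$. The remainder is $\sum_j\sum_{i<j}g_{ij}/\{n(n-1)\}$. Given $(C_j,V_j)$, the inner sum has independent centered terms, so its $L^q$ norm is $O(\sqrt n)$. The inner sums are martingale differences in $j$ for the filtration generated by the first $j$ units and the shocks among them. Apply (i) again.
\end{proof}

A union bound makes these estimates uniform over polynomially many indices. Every summand to which I apply them is Lipschitz in $\tau$ with constant $O_\prec(1)$. A grid of mesh $n^{-2}$ therefore makes them uniform over $\mathcal T$.

\paragraph{The limit operator.}
Treat the aggregates as an extra unit of type $C_0=0$, a point outside $\mathcal C$. Let $\mathsf m$ be $P$ plus a unit mass at this point, and set $a_\tau(0)=I$. Then $J_\tau=a_\tau(I+\K)$, where $\K$ is the integral operator with respect to $\mathsf m$ with the bounded kernel
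\begin{align*}
k(c,c')&=a_\tau(c)^{-1}\E[\partial_2e_{12}\mid C_1=c,C_2=c'],&
k(c,0)&=a_\tau(c)^{-1}\E[\partial_\eta e_{12}\mid C_1=c],\\
k(0,c)&=\E[\partial_1\psi_{12}+\partial_2\psi_{21}\mid C_1=c],&
k(0,0)&=\E[\partial_\eta\psi_{12}]-I .
\end{align*}
The operator $\K$ is compact on $L^2(\mathsf m)$ and maps that space into bounded functions. Any $L^2$ solution of $\delta=-\K\delta$ thus has a bounded version that solves the equation everywhere. By Assumption \ref{as:reg} and the Fredholm alternative, $I+\K$ is invertible. The inverse is bounded and Lipschitz over $\mathcal T$, by compactness and the resolvent identity.

Write $\circ$ for composition of kernels with respect to $\mathsf m$, and define
\[
\ell(s,t)=\int k(s,x)\,\big[(I+\K)^{-1}k(\cdot,t)\big](x)\,d\mathsf m(x).
\]
This is the kernel of $\K(I+\K)^{-1}\K$. It is bounded, and pointwise
\begin{equation}\label{eq:res}
\ell+\ell\circ k=k\circ k .
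\end{equation}

Let $\tilde u$ solve the adjoint equation $\tilde u+\K^*\tilde u=-\iota\,\mathbf 1_{\{0\}}$ everywhere. It is bounded. Define $u$ by $u'=\tilde u'a_\tau^{-1}$, so that
\[
\int u'J_\tau\delta\,d\mathsf m=-\iota'\delta_0\qquad\text{for all bounded }\delta .
\]
Set
\[
\Lambda_{ij}=u(C_i)'e_{ij}+u(0)'\psi_{ij},\qquad \phi_\tau(c)=\E[\Lambda_{12}+\Lambda_{21}\mid C_1=c].
\]
By \eqref{eq:lim}, $\phi_\tau$ has mean zero. Pairing \eqref{eq:resp} with $u$ and using $\E[e_{12}\mid C_1]=0$ gives
\[
\iota'\delta_0^w=\E[\Lambda_{12}\{w(C_1)+w(C_2)\}]=\E[\phi_\tau(C_1)w(C_1)],
\]
as claimed in Section \ref{sec:asym}. The functions $k$, $\ell$, $u$ and $\phi_\tau$ are bounded and Lipschitz in $\tau$ in the supremum norm.

\subsection{A Master Expansion}

For perturbations $\nu_i\in\R^d$, define $F=(F_0,F_1,\dots,F_n)$ by
\begin{align*}
F_i(x)&=\frac1{n-1}\sum_{j\ne i}V_j\big[e(Z_{ij},y_i,y_j,\eta)+\tau\{y_i-y^\circ(C_i)\}-\nu_i\big],\\
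F_0(x)&=\frac1{n(n-1)}\sum_{i\ne j}V_iV_j\,\psi(Z_{ij},y_i,y_j,\eta).
\end{align*}
Let $J_n$ be the Jacobian of $F$ at $x^\circ$. It does not depend on $\nu$. Matrix norms below are those induced by $\|\cdot\|$.

Put $\omega_0=1$ and $\omega_j=V_j/n$ for $j\ge1$. Define $k_{ij}=a_\tau(C_i)^{-1}\partial_2e_{ij}$ for distinct $i,j\ge1$ and $k_{ii}=0$ for $i\ge1$. Define $k_{ij}=k(C_i,C_j)$ when $i$ or $j$ is zero. Let $\K_n$ have blocks $k_{ij}\omega_j$, and let $a_n$ be block diagonal with blocks $a_\tau(C_i)$.

\begin{lem}[Inverting the sample Jacobian]\label{lem:inv}
On an overwhelming event $J_n$ is invertible, and $\|J_n^{-1}\|\prec1$. Moreover,
\begin{equation}\label{eq:adj}
\sup_{\|\delta\|\le1}\Big|\sum_{i=0}^n\omega_iu(C_i)'(J_n\delta)_i+\iota'\delta_0\Big|\prec n^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
The blocks of $J_n$ that link two distinct units are $V_j\partial_2e_{ij}/(n-1)$. All its other blocks are built from averages over the partners of a unit. Given that unit's type these averages have independent terms, so Lemma \ref{lem:avg}(i) replaces them by their conditional means. This gives
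\begin{equation}\label{eq:Jn}
\|J_n-a_n(I+\K_n)\|\prec n^{-1/2}.
\end{equation}

Next, for $0\le i,j\le n$ and a bounded kernel $g$,
\begin{align}
\sum_{l=0}^ng(C_i,C_l)\,\omega_l\,k_{lj}&=(g\circ k)(C_i,C_j)+O_\prec(n^{-1/2}),\label{eq:c1}\\
\sum_{l=0}^nk_{il}\,\omega_l\,k_{lj}&=(k\circ k)(C_i,C_j)+O_\prec(n^{-1/2})\qquad\text{unless }i=j\ge1 .\label{eq:c2}
\end{align}
Indeed, the term $l=0$ matches the atom of $\mathsf m$ exactly. Terms with $l\ge1$ and $l\in\{i,j\}$ are $O_\prec(1/n)$. The remaining terms are independent given $(C_i,C_j)$ and have the required means. In \eqref{eq:c2} this uses the independence of the shocks on the distinct pairs $\{i,l\}$ and $\{l,j\}$. When $i=j\ge1$, both sides of \eqref{eq:c2} are $O_\prec(1)$.

Let $\mathcal L_n$ have blocks $\ell(C_i,C_j)\omega_j$, and put $Q_n=I-\K_n+\mathcal L_n$. Then $\|Q_n\|\prec1$ and
\[
Q_n(I+\K_n)=I+(\mathcal L_n+\mathcal L_n\K_n-\K_n^2).
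\]
By \eqref{eq:res}, \eqref{eq:c1} and \eqref{eq:c2}, block $(i,j)$ of the matrix in parentheses is $O_\prec(n^{-1/2})\omega_j$. The exception is $i=j\ge1$, where it is $O_\prec(1/n)$. Since $\sum_j\omega_j\prec1$, that matrix has norm $O_\prec(n^{-1/2})$. Hence the square matrix $I+\K_n$ has an inverse of norm $O_\prec(1)$ on an overwhelming event. By \eqref{eq:Jn} and the bound on $a_n^{-1}$, so does $J_n$.

Finally, by \eqref{eq:Jn} the sum in \eqref{eq:adj} equals
\[
\sum_{j=0}^n\omega_j\Big[\tilde u(C_j)'+\sum_{i=0}^n\tilde u(C_i)'\omega_ik_{ij}\Big]\delta_j+O_\prec(n^{-1/2}).
\]
By \eqref{eq:c1} and the adjoint equation, the bracket is $-\iota'\mathbf 1\{j=0\}+O_\prec(n^{-1/2})$. This proves \eqref{eq:adj}.
\end{proof}

\begin{lem}[Expansion]\label{lem:exp}
Suppose that $\nu_i\prec n^{-1/2}$. On an overwhelming event, $F$ has exactly one zero $x$ with $\|x-x^\circ\|\le n^{-1/4}$. It satisfies $\|x-x^\circ\|\prec n^{-1/2}$ and
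\[
\iota'\eta-\theta=\frac1n\sum_{i=1}^nV_i\phi_\tau(C_i)-\frac1n\sum_{i=1}^nV_iu(C_i)'\nu_i+O_\prec(n^{-1}).
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:avg} and \eqref{eq:lim} give $\|F(x^\circ)\|\prec n^{-1/2}$. By Assumption \ref{as:smooth}, the Jacobian of $F$ is Lipschitz near $x^\circ$ with constant $O_\prec(1)$. By Lemma \ref{lem:inv}, on an overwhelming event the map $x\mapsto x-J_n^{-1}F(x)$ sends the ball of radius $n^{-1/4}$ around $x^\circ$ into itself, with Lipschitz constant at most $1/2$. Its unique fixed point is $x=x^\circ+\delta$, where
\[
\|\delta\|\le2\|J_n^{-1}F(x^\circ)\|\prec n^{-1/2}.
\]

Taylor's theorem now gives $\|F(x^\circ)+J_n\delta\|\prec n^{-1}$. Multiply block $i$ by $\omega_iu(C_i)'$, sum over $i$, and apply \eqref{eq:adj}:
\[
\iota'\delta_0=\frac1{n(n-1)}\sum_{i\ne j}V_iV_j\Lambda_{ij}-\frac1n\sum_iV_i\bar V_{-i}\,u(C_i)'\nu_i+O_\prec(n^{-1}).
\]
Apply Lemma \ref{lem:avg}(ii) to the first sum, and use $\bar V_{-i}=1+O_\prec(n^{-1/2})$ in the second.
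\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

Apply Lemma \ref{lem:exp} with $V_i=1$, $\tau=0$ and $\nu=0$. By Assumption \ref{as:sel}, the zero that it provides equals $\hat x$ with probability tending to one. The expansion follows, and the central limit theorem applies to the bounded i.i.d.\ variables $\phi(C_i)$. \hfill$\square$

\medskip
In the next two proofs, $\hat x$ denotes this local zero, and I set $\hat x=x^\circ$ if it does not exist. Then $\|\hat x-x^\circ\|$ is both bounded and $O_\prec(n^{-1/2})$. Its $L^q$ norms are therefore $O(n^{-1/2+\epsilon})$ for every $\epsilon>0$. From now on the $V_i$ are exponential, and $U_i=V_i-1$.

\subsection{Proof of Theorem \ref{thm:fail}}

Let $\hat\xi_{ij}=\xi(X_{ij},\hat\vartheta)$. These scores sum to zero on an overwhelming event, and $|\hat\xi_{ij}-\xi_{ij}|\le3M(Z_{ij})\|\hat x-x^\circ\|$. Hence
\[
R_i:=\frac1{n-1}\sum_{j\ne i}(\hat\xi_{ij}+\hat\xi_{ji})=R(C_i)+O_\prec(n^{-1/2}),\qquad R(c)=\E[\xi_{12}+\xi_{21}\mid C_1=c].
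\]
Expanding $V_iV_j$ gives
\[
\frac1{n(n-1)}\sum_{i\ne j}V_iV_j\hat\xi_{ij}=\frac1n\sum_iU_iR_i+\frac1{n(n-1)}\sum_{i\ne j}U_iU_j\hat\xi_{ij}.
\]
The $U_i$ are centered and independent of the data. One application of Lemma \ref{lem:avg}(i) shows that replacing $R_i$ by $R(C_i)$ costs $O_\prec(n^{-1})$. Two applications show that the last sum is $O_\prec(n^{-1})$.

The weighted derivative of the estimating equations at $\hat\vartheta$ is $G+O_\prec(n^{-1/2})$. The contraction argument of Lemma \ref{lem:exp}, now in fixed dimension, shows that Sanders's draw equals
\[
\hat\theta+\frac1n\sum_iU_i\phi^{\dir}(C_i)+O_\prec(n^{-1}).
\]
The Lindeberg theorem gives its conditional limit.

The middle matrix of the dyadic-robust sandwich is
\[
\frac{(n-1)^2\sum_iR_iR_i'-\sum_{i<j}(\hat\xi_{ij}+\hat\xi_{ji})(\hat\xi_{ij}+\hat\xi_{ji})'}{n^2(n-1)^2}.
\]
Multiplied by $n$, it converges in probability to $\E[R(C_1)R(C_1)']$. The outer matrices converge to $G^{-1}$ and its transpose.

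Both intervals therefore have endpoints $\hat\theta\pm t_\alpha\sigma_{\dir}/\sqrt n+o_p(n^{-1/2})$. Theorem \ref{thm:clt} gives their coverage. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:valid}}

Put $\nu_i=\tau\{\hat y_i-y^\circ(C_i)\}$, which is $O_\prec(n^{-1/2})$. With exponential weights, $F=0$ is the system \eqref{eq:boot}. The zero from Lemma \ref{lem:exp} is within $O_\prec(n^{-1/2})$ of $\hat x$, and every other zero is more than $n^{-1/4}$ from $x^\circ$. So on an overwhelming event it is the zero that the bootstrap selects.

With unit weights and the same $\tau$ and $\nu$, the local zero is $\hat x$ itself. Subtracting the two expansions gives
\[
\theta^*_\tau-\hat\theta=\frac1n\sum_iU_i\phi_\tau(C_i)-\frac1n\sum_iU_iu(C_i)'\nu_i+O_\prec(n^{-1}).
\]
Since $\nu$ does not depend on the weights, Lemma \ref{lem:avg}(i) shows that the second sum is $O_\prec(n^{-1})$. Thus, uniformly in $\tau$,
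\begin{equation}\label{eq:bexp}
\sqrt n(\theta^*_\tau-\hat\theta)=n^{-1/2}\sum_iU_i\phi_\tau(C_i)+O_\prec(n^{-1/2}).
\end{equation}

The functions $\phi_\tau$ are bounded and Lipschitz in $\tau$. So $n^{-1}\sum_i\phi_\tau(C_i)^2\to\sigma^2(\tau)$ uniformly, almost surely, and $\sigma(\cdot)$ is continuous. Along any sequence $\tau_n\to\tau$, the Lindeberg theorem gives the conditional limit $N(0,\sigma^2(\tau))$ for the leading term in \eqref{eq:bexp}. Its $u$-quantile therefore converges to $\sigma(\tau)\Phi^{-1}(u)$, including when $\sigma(\tau)=0$. Compactness makes this convergence uniform over $\mathcal T$.

By Markov's inequality, the conditional probability that the remainder in \eqref{eq:bexp} exceeds $n^{-1/4}$ for some $\tau$ tends to zero in probability. This proves the statement about quantiles. Parts (i) and (ii) follow from it, from Theorem \ref{thm:clt}, and from $0\in\mathcal T$. \hfill$\square$

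\subsection{Proof of Proposition \ref{prop:grav}}

Write $v_i=\log m_i$. The two blocks of $e$ are
\[
z_i-b_i-Av_i-\bar b\qquad\text{and}\qquad
\big(e^{-v_{ih}}\{K_i^he^{z_{ih}}+K^h_{ij}e^{z_{jh}}\}-1\big)_{h\le H}.
\]
The components of $\psi$ are $z_i$ and $\xi$. By (a) and (b), $v^\circ$ is bounded, so Assumption \ref{as:smooth} holds.

\paragraph{Regularity.}
Let $\Pi_h$ be the Markov kernel of large-economy shares:
\[
(\Pi_hf)(c)=e^{-v^\circ_h(c)}\,\E\big[K_1^he^{z_h^\circ(c)}f(c)+K^h_{12}e^{z_h^\circ(C_2)}f(C_2)\mid C_1=c\big].
\]
Its foreign part is at least $\underline\pi P$ for some $\underline\pi>0$. Writing $\osc f=\sup f-\inf f$, we get $\osc(\Pi_hf)\le(1-\underline\pi)\osc f$.

For a working matrix $\tilde A\in\mathcal A$, a bounded solution of $J_\tau\delta=0$ satisfies
\[
\delta z=\tilde A\,\delta v+\delta\bar b,\qquad \delta v_h=\Pi_h\delta z_h,\qquad \E[\delta z]=0 .
\]
The vector $o=(\osc\delta z_h)_h$ thus obeys $0\le o\le(1-\underline\pi)|\tilde A|o$. Iterating and using $\rho(|\tilde A|)\le1$ gives $o=0$. Then $\delta z$, $\delta v$ and $\delta\bar b$ vanish. So does $\delta\vartheta$, because $G$ is invertible.

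Let $D(c)$ be the diagonal matrix of home shares, whose entries are at most $1-\underline\pi$. Then
\[
a_\tau(c)=\begin{pmatrix}I&-\tilde A\\D(c)&-I\end{pmatrix}.
\]
By its Neumann series, $(I-\tilde AD(c))^{-1}$ is bounded entrywise by $(I-(1-\underline\pi)|\tilde A|)^{-1}$. The latter is bounded on $\mathcal A$. Block inversion completes the check of Assumption \ref{as:reg}.

\paragraph{Uniqueness.}
By (a) and the Cauchy--Schwarz inequality, $\Pr(K^h_{12}>0\mid C_1,C_2)$ is bounded away from zero. So on an overwhelming event, for each $h$, any two locations $i,i'$ have a common partner $l$ with $K^h_{il}K^h_{i'l}>0$.

Let $z$ and $\tilde z$ be two solutions of \eqref{eq:grav}. The difference in $\log m_h$ equals $\bar\Pi_h(z_h-\tilde z_h)$, where $\bar\Pi_h$ is the average of the share matrices along the segment between them. This matrix is stochastic, and any two of its rows have a positive entry in a common column. It therefore contracts oscillations by a factor below one. The preceding argument gives $z=\tilde z$. Together with (c) and Lemma \ref{lem:exp}, this proves Assumption \ref{as:sel}. The same argument gives uniqueness in step 2 of Algorithm \ref{alg}.

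\paragraph{The multiplier.}
In the scalar case without home terms, \eqref{eq:resp} reads
\[
\delta z=\kappa\Pi(\delta z+w)+\text{const},\qquad
\delta\theta=\E[\phi^{\dir}w]+\E[S\,\delta z].
\]
Modulo constants, $\delta z=\sum_{k\ge1}(\kappa\Pi)^kw$, and the series converges in oscillation. Invariance to the numeraire gives $\E[S]=0$, so the constants drop out of $\delta\theta$.

The operator $\Pi^*$ is the adjoint of $\Pi$ in $L^2(P)$. It preserves mean zero, contracts the $L^1$ norm of mean-zero functions by the factor $1-\underline\pi$, and maps $L^1$ boundedly into $L^\infty$. So the series in \eqref{eq:mult} converges uniformly. Moving $\Pi^k$ onto $S$ proves the formula. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:lower}}

The data consist of the type frequencies $\hat p$, the realized equilibrium $\hat\zeta$ modulo constants, and the assignment of types to labels. Given $\hat p$, that assignment is uniform in every model. It can be absorbed into the randomization of $I_n$.

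\paragraph{Part (i).}
Fix $A$ with $\rho(|A|)\le1$. Let $\Psi(p,\zeta)$ be $z-A\log m(p,z)$ modulo constants, where $z$ represents $\zeta$ and $m(p,z)$ is large-economy market access. Thus $\Psi(p,\zeta)$ is the vector of fundamentals. By the oscillation arguments above, $\Psi(p,\cdot)$ is injective and has a nonsingular derivative. It is therefore a smooth diffeomorphism onto an open set.

By uniqueness, locations of the same type have the same $z_i$ in the sample. Their equilibrium solves
\[
\Psi_n(\hat p,\hat\zeta)=\Psi(p,\zeta).
\]
Here $\Psi_n=\Psi+O(1/n)$ in $C^1$ on compact sets, because the only change is the omission of $j=i$ from the average in \eqref{eq:grav}.

Restrict attention to $|\hat p-p|\le n^{-1/3}$, an event whose probability tends to one. Fix a closed ball whose interior contains all values of $\zeta$ in the support of $\varpi$. On this ball the map
\[
\Xi_n=\Psi(p,\cdot)^{-1}\circ\Psi_n(\hat p,\cdot)
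\]
converges to the identity in $C^1$, uniformly in $p$ and $\hat p$. For large $n$ it is a diffeomorphism whose image contains those values, and $\zeta=\Xi_n(\hat\zeta)$. The joint density of $(p,\hat p,\hat\zeta)$ on this event is
\[
\mathrm{Mult}(n\hat p\mid p)\;\varpi\big(p,\Xi_n(\hat\zeta)\big)\,\big|\det\partial\Xi_n(\hat\zeta)\big| .
\]

Let $\mathbb Q_n$ be the law with density $\mathrm{Mult}(n\hat p\mid p)\,\varpi(p,\hat\zeta)$. Since $\varpi$ is uniformly continuous with compact support, the joint law of $(p,\hat p,\hat\zeta)$ is within $o(1)$ of $\mathbb Q_n$ in total variation. The law $\mathbb Q_n$ does not depend on $A$, which proves (i).

\paragraph{Part (ii).}
Under $A_1$ the estimand is $\theta=f(p,\Xi_n(\hat\zeta))$, a function of $(p,\hat p,\hat\zeta)$. So its coverage probability can be computed under $\mathbb Q_n$ with error $o(1)$.

Up to $O(1/n)$, $\Xi_n(\hat\zeta)$ is the large-economy equilibrium at masses $p$ for the fundamentals $\Psi(\hat p,\hat\zeta)$. By \eqref{eq:resp}, the derivative of the estimand in the masses, at fixed fundamentals, is the influence function. Let $\hat\phi$ be the vector of its values for the economy $(A_1,\hat p,\hat\zeta)$. Then
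\[
\theta=f(\hat p,\hat\zeta)+\hat\phi'(p-\hat p)+O(|p-\hat p|^2+n^{-1}).
\]

Under $\mathbb Q_n$, the conditional law of $p$ given the data is a multinomial posterior with prior density proportional to $\varpi(\cdot,\hat\zeta)$. This density is continuous, and it is almost surely positive at the realized $p$. Apply the Bernstein--von Mises theorem (van der Vaart, 1998, Theorem 10.1) at each realized $(p,\hat\zeta)$. It shows that the posterior of $\sqrt n(p-\hat p)$ converges in total variation, in probability, to $N(0,\mathrm{diag}(p)-pp')$.

Hence the posterior of $\sqrt n\{\theta-f(\hat p,\hat\zeta)\}$ converges weakly, in probability, to a centered normal law. Its standard deviation is $\sigma(A_1;p,\hat\zeta)\ge\sigma_*$. The distribution functions converge uniformly because the limit is continuous. Among intervals of a given length, the centered one has the largest normal probability. Therefore
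\[
\mathbb Q_n(\theta\in I_n\mid\text{data},I_n)\le2\Phi\Big(\frac{\sqrt n|I_n|}{2\sigma_*}\Big)-1+o_p(1).
\]
Take expectations. The leading term on the right is a bounded function of the data and the randomization. By part (i), its expectation changes by $o(1)$ when $\mathbb Q_n$ is replaced by the mixture under $A_0$.

\paragraph{Part (iii).}
Fix $(p,\zeta)\in U$ and $A_1\in\mathcal A$ with $\sigma(A_1;p,\zeta)>0$. Take $\varpi$ supported in a small neighborhood of this point. Fatou's lemma, bounded convergence and part (ii) give
\[
1-\alpha\le\int\big\{2\Phi\big(L/(2\sigma_*)\big)-1\big\}\,d\varpi .
\]
Shrink the neighborhood. Continuity of $L$ and $\sigma$ gives $L(p,\zeta)\ge2t_\alpha\sigma(A_1;p,\zeta)$. This bound is trivial when $\sigma(A_1;p,\zeta)=0$. Maximizing over $A_1$ completes the proof. \hfill$\square$

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Allen, T., and C. Arkolakis (2014). Trade and the topography of the spatial economy. \emph{Quarterly Journal of Economics} 129.

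Allen, T., C. Arkolakis and X. Li (2024). On the equilibrium properties of spatial models. \emph{American Economic Review: Insights} 6.

Allen, T., C. Arkolakis and Y. Takahashi (2020). Universal gravity. \emph{Journal of Political Economy} 128.

Aronow, P., C. Samii and V. Assenova (2015). Cluster-robust variance estimation for dyadic data. \emph{Political Analysis} 23.

Caliendo, L., and F. Parro (2015). Estimates of the trade and welfare effects of NAFTA. \emph{Review of Economic Studies} 82.

Davezies, L., X. D'Haultf{\oe}uille and Y. Guyonvarch (2021). Empirical process results for exchangeable arrays. \emph{Annals of Statistics} 49.

Dekle, R., J. Eaton and S. Kortum (2008). Global rebalancing with gravity: Measuring the burden of adjustment. \emph{IMF Staff Papers} 55.

Egger, P., T. Ji and Y. Wang (2026). The log of gravity under heavy tails: Why standard inference fails and how to fix it. arXiv:2609.18750.

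Fafchamps, M., and F. Gubert (2007). The formation of risk sharing networks. \emph{Journal of Development Economics} 83.

Gonz\'alez-Sanz, A., and S. Hundrieser (2023). Weak limits for empirical entropic optimal transport: Beyond smooth costs. arXiv:2305.09745.

Graham, B. (2020). Network data. \emph{Handbook of Econometrics} 7A.

Hounyo, U., J. Lin and X. Song (2026). Robust inference for dyadic data with spatially dependent nodes. arXiv:2605.28349.

Hounyo, U., J. Lin, X. Song and H. Wang (2026). Uniform inference for two-way clustered data. arXiv:2611.16584.

LeMinh, T. (2026). Uniform inference for $U$-statistics of exchangeable arrays under degeneracy. arXiv:2611.11388.

Li, W., and R. Lunde (2026). Central limit theorems and network-free inference for heterogeneous spatial autoregressions on sparse graphons. arXiv:2610.40630.

Liao, L., and C. Kroer (2024). Bootstrapping Fisher market equilibrium and first-price pacing equilibrium. \emph{International Conference on Machine Learning}.

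Manski, C. (1993). Identification of endogenous social effects: The reflection problem. \emph{Review of Economic Studies} 60.

Menzel, K. (2016). Inference for games with many players. \emph{Review of Economic Studies} 83.

Menzel, K. (2021a). Bootstrap with cluster-dependence in two or more dimensions. \emph{Econometrica} 89.

Menzel, K. (2021b). Central limit theory for models of strategic network formation. arXiv:2111.01678.

Munro, E., X. Kuang and S. Wager (2021). Treatment effects in market equilibrium. arXiv:2109.11647.

Newey, W. (1994). The asymptotic variance of semiparametric estimators. \emph{Econometrica} 62.

Owen, A., and D. Eckles (2012). Bootstrapping data arrays of arbitrary order. \emph{Annals of Applied Statistics} 6.

Parise, F., and A. Ozdaglar (2023). Graphon games: A statistical framework for network games and interventions. \emph{Econometrica} 91.

Rubin, D. (1981). The Bayesian bootstrap. \emph{Annals of Statistics} 9.

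Sanders, B. (2025). A new Bayesian bootstrap for quantitative trade and spatial models. arXiv:2505.11967.

van der Vaart, A. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Waugh, M. (2010). International trade and income differences. \emph{American Economic Review} 100.

\endgroup
\end{document}
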